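# Four-fifths law and universality of the intermittency exponents in shear turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mean shear is believed to modify the third order law of turbulence and, on numerical evidence, to leave the intermittency of the dissipation unchanged. Both points are examined here without closure assumptions. For the stationary homogeneous shear flow, the four-fifths law is shown to hold in its original form, above as well as below the shear scale, once increments of the total velocity are averaged over directions. Its relative error is at most $6(\lambda/r)^2$, where $\lambda$ is the Taylor scale. To reach the other orders, a flow with an isotropic Gaussian large scale input is compared with the flow obtained by adding a mean shear of arbitrary strength. For runs of any fixed duration the two are proved to have the same multifractal spectra and scaling exponents. The difference at finite separation is of order $(\ln L/r)^{-1/2}$ at most, uniformly in the viscosity. The refined similarity relation between exponents therefore holds with shear if and only if it holds without. For stationary states, universality can fail only if the relaxation time grows at least like $\ln(L/r)$.

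## 1. Introduction

The statistical theory of turbulence rests on the expectation that small scale exponents do not depend on how the fluid is set in motion (Frisch 1995). Mechanisms for this universality have been identified for passive scalars (Falkovich, Gawędzki & Vergassola 2001) and shell models (Mailybaev 2023). For the Navier-Stokes equations the evidence comes from measurements and simulations.

Shear flows are the natural test. Casciola, Gualtieri, Benzi & Piva (2003), hereafter CGBP, wrote the scale by scale budget of the homogeneous shear flow as the sum of a transfer term and a production term. From these they built generalized structure functions, for which they proposed a refined similarity law. Their simulation also suggested that the dissipation has the same intermittency exponents as in isotropic turbulence, an expectation shared by Toschi, Lévêque & Ruiz-Chavarria (2000). The matter is still under experimental study (Gupta & Bewley 2026), and flow dependent values of the intermittency parameter have been reported (Schmitt, Peinke & Obligado 2026).

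To fix the notation, let $\delta v_\parallel=(\mathbf v(\mathbf x+r\mathbf n)-\mathbf v(\mathbf x))\cdot\mathbf n$. Square brackets denote the average over the unit vector $\mathbf n$, and $\epsilon_r$ is the mean of $\nu|\nabla\mathbf v|^2$ over a ball of radius $r$. The exponents are defined by

$$[\langle|\delta v_\parallel|^p\rangle]\sim r^{\zeta(p)},\qquad \langle\epsilon_r^q\rangle\sim r^{\tau(q)}, \tag{1.1}$$

and the refined similarity hypothesis of Kolmogorov (1962) requires

$$\zeta(p)=p/3+\tau(p/3). \tag{1.2}$$

Our aim can now be stated in these terms. The first result concerns the flow considered by CGBP. If $\mathbf v$ is the *total* velocity, then for every shear rate and every separation

$$\left|\frac{[\langle\delta v_\parallel^3\rangle]}{-\frac45\bar\epsilon r}-1\right|\le 6\,\frac{\lambda^2}{r^2}. \tag{1.3}$$

Thus one ordinary longitudinal moment replaces both terms of their budget.

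The second result concerns all orders. Let $\tau_S(q;r)$ and $\tau_0(q;r)$ be the apparent exponents at scale $r$, with and without shear, in one of the randomly driven flows of §4. Under a power law bound on the moments of the unsheared flow, we prove

$$|\tau_S(q;r)-\tau_0(q;r)|\le \frac{C}{\sqrt{\ln (L/r)}}, \tag{1.4}$$

where $L$ is the large scale and $C$ does not depend on the viscosity. The same holds for $\zeta(p)$. For the multifractal spectra no moment bound is needed. For freely evolving flows and time averaged dissipation, the bound is derived from the equations.

The direction averaged four-fifths law is known in the absence of a mean gradient (Nie & Tanveer 1999; Eyink 2003). Its validity between the Taylor and forcing scales was established by Bedrossian *et al.* (2019). Hill (2002) derived exact equations for total increments in arbitrary flows, and §2 follows his approach. Those equations contain inhomogeneous terms, which homogeneity of the increments alone does not remove (Frisch, Bec & Aurell 2005). For uniform shear the laws in use contain explicit shear terms (CGBP; Wan *et al.* 2009). Rigorous work on intermittency bounds the dissipation of a flow in terms of its own increments (De Rosa *et al.* 2025; see Drivas 2026). We know of no earlier proof that a sheared and an unsheared Navier-Stokes flow have equal exponents.

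The probabilistic tools are classical. They are the formula of Cameron & Martin (1944) and its combination with Hölder's inequality, familiar from Harnack and shift inequalities (Wang 1997; Kuelbs & Li 1998). Changes of measure have been used at fixed viscosity to compare stochastic Navier-Stokes flows with linear ones (Mattingly & Suidan 2005; Coe, Hairer & Tolomeo 2025). The point here is that the change of measure which introduces a shear depends neither on the viscosity nor on the scale observed.

## 2. Karman-Howarth equation for the total velocity

Let $\mathbf v=Sx_2\mathbf e_1+\mathbf u$ solve the unforced incompressible Navier-Stokes equations. As in CGBP, the fluctuation $\mathbf u$ has zero mean, and $\mathbf u$ and the pressure $p$ are homogeneous, stationary and smooth, with finite moments. We put $\epsilon_{ij}=\nu\langle\partial_ku_i\,\partial_ku_j\rangle$ and $\bar\epsilon=\epsilon_{ii}$.

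Subtracting the momentum equations at $\mathbf x+\mathbf r$ and $\mathbf x$ gives

$$\partial_t\delta\mathbf v+\mathbf v\cdot\nabla_x\delta\mathbf v+\delta\mathbf v\cdot\nabla_r\delta\mathbf v=-\nabla_x\delta p+\nu\nabla_x^2\delta\mathbf u . \tag{2.1}$$

Multiply the $i$ component by $\delta v_j$, symmetrize and average. The second term drops out, because

$$\langle\mathbf v\cdot\nabla_x(\delta v_i\delta v_j)\rangle=Sx_2\,\partial_{x_1}\langle\delta v_i\delta v_j\rangle+\nabla_x\cdot\langle\mathbf u\,\delta v_i\delta v_j\rangle=0 .$$

The right hand side of (2.1) has zero mean, so its correlation with $\delta\mathbf v$ equals its correlation with $\delta\mathbf u$. With $d_{ij}=\langle\delta u_i\delta u_j\rangle$, homogeneity gives

$$\nu\langle\partial_{x_k}\delta u_i\,\partial_{x_k}\delta u_j\rangle=2\epsilon_{ij}-\nu\nabla_r^2d_{ij}.$$

Since $\nabla_r\cdot\delta\mathbf v=0$, we obtain

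$$\frac{\partial}{\partial r_k}\langle\delta v_i\delta v_j\delta v_k\rangle=-P_{ij}-P_{ji}-4\epsilon_{ij}+2\nu\nabla_r^2d_{ij}, \tag{2.2}$$

where $P_{ij}=\langle\delta u_i\,\partial_{x_j}\delta p\rangle$.

In terms of the solenoidal field $\pi_i(\mathbf r)=\langle p(\mathbf x)u_i(\mathbf x+\mathbf r)\rangle$,

$$P_{ij}=(\partial_j\pi_i)(\mathbf r)+(\partial_j\pi_i)(-\mathbf r)-2(\partial_j\pi_i)(0).$$

Hence $P_{ii}=0$. Moreover $[n_in_j\partial_j\pi_i]=\frac{d}{dr}[\mathbf n\cdot\boldsymbol\pi]=0$, because $\boldsymbol\pi$ has no flux through any sphere. Thus $[n_in_jP_{ij}]=0$ as well.

Introduce the four functions of $r$

$$F_2=[\langle\delta u_\parallel^2\rangle],\quad G_2=[\langle|\delta\mathbf u|^2\rangle],\quad F_3=[\langle\delta v_\parallel^3\rangle],\quad G_3=[\langle|\delta\mathbf v|^2\delta v_\parallel\rangle].$$

We shall use $\partial_kn_i=(\delta_{ik}-n_in_k)/r$, and $[\nabla\cdot\mathbf w]=r^{-2}(r^2[\mathbf w\cdot\mathbf n])'$ for any vector field $\mathbf w$.

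Incompressibility gives $\partial_jd_{ij}=0$. Contracting with $n_i$ and averaging over directions,

$$G_2=3F_2+rF_2'. \tag{2.3}$$

The trace of (2.2), integrated over a ball, reads

$$G_3=-\tfrac43\bar\epsilon r+2\nu G_2'. \tag{2.4}$$

Finally, contract (2.2) with $n_in_j$. The Laplacian of $n_in_j$ on the unit sphere is $2\delta_{ij}-6n_in_j$, so that

$$F_3'+\frac{4F_3-2G_3}{r}=-\tfrac43\bar\epsilon+2\nu\Big(F_2''+\frac{2F_2'}{r}+\frac{2G_2-6F_2}{r^2}\Big). \tag{2.5}$$

By (2.3), both the last bracket and $G_2'/r$ equal $r^{-4}(r^4F_2')'$. Eliminating $G_3$ by (2.4) leaves

$$(r^4F_3)'=-4\bar\epsilon r^4+6\nu(r^4F_2')'.$$

Integration from the origin gives, *for every $S$ and every $r$*,

$$[\langle\delta v_\parallel^3\rangle]=-\frac45\,\bar\epsilon\,r+6\nu\frac{d}{dr}[\langle\delta u_\parallel^2\rangle]. \tag{2.6}$$

## 3. Scale by scale budget

The only correction in (2.6) is viscous. From (2.3) and $[\delta_{ij}-3n_in_j]=0$,

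$$rF_2'=-2\,\big[(\delta_{ij}-3n_in_j)\langle u_i(\mathbf x)u_j(\mathbf x+r\mathbf n)\rangle\big].$$

The matrix $\delta_{ij}-3n_in_j$ has norm 2, so $|rF_2'|\le4\langle|\mathbf u|^2\rangle$. With $\lambda^2=5\nu\langle|\mathbf u|^2\rangle/\bar\epsilon$, this proves (1.3). In forced isotropic turbulence the four-fifths law ends at the forcing scale. In the homogeneous shear flow its range has no upper end.

The link with CGBP follows on inserting $\delta\mathbf v=\delta\mathbf u+Sr_2\mathbf e_1$ in $G_3$. Terms linear in $\delta\mathbf u$ have zero mean, and the term cubic in $S$ is odd in $n_1$. The divergence theorem and $\partial_jd_{1j}=0$ then give

$$G_3=\big[\langle|\delta\mathbf u|^2\delta u_\parallel\rangle+Srn_1n_2\langle|\delta\mathbf u|^2\rangle\big]+\frac{1}{4\pi r^2}\int_{B_r}2S\,d_{12}\,dV . \tag{3.1}$$

These are their transfer and production terms. The sum is the ordinary energy flux of the total field.

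The same substitution in (2.6) yields

$$[\langle\delta u_\parallel^3\rangle]+3Sr\,[n_1n_2\langle\delta u_\parallel^2\rangle]=-\tfrac45\bar\epsilon r+6\nu F_2' . \tag{3.2}$$

This budget involves only longitudinal increments and has no volume integral. The shear acts through a single spherical harmonic of $\langle\delta u_\parallel^2\rangle$.

Wherever $F_2\le C_2(\bar\epsilon r)^{2/3}$, the shear term is at most a fraction $\frac{15}{8}C_2(r/L_s)^{2/3}$ of $\frac45\bar\epsilon r$, with $L_s=(\bar\epsilon/S^3)^{1/2}$. Where the two velocities are uncorrelated, it equals $\frac45Sr\langle u_1u_2\rangle=-\frac45\bar\epsilon r$. The two terms on the left of (3.2) exchange their roles as $r$ grows, while their sum keeps Kolmogorov's coefficient.

## 4. Sheared and isotropic ensembles

The shear does not appear in the equations for the total velocity. It enters only through the large scale input, which suggests comparing the inputs in order to reach the other moments.

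Consider a flow in a periodic box of size $L$. Its input contains a centred Gaussian part $g=\sum_j\xi_jg_j$, where the $\xi_j$ are independent standard normal variables. Any remaining input is independent of $g$ and otherwise arbitrary. This defines the reference ensemble $\langle\cdot\rangle_0$. In the sheared ensemble $\langle\cdot\rangle_S$, $g$ is replaced by $g+h$, where $h$ is deterministic and

$$h=\sum_jh_jg_j,\qquad b^2=\sum_jh_j^2<\infty . \tag{4.1}$$

Three configurations are of interest.

**(a) Freely evolving shear turbulence.** The initial velocity is $\mathbf g+U(x_2)\mathbf e_1$, where $U$ has zero mean, and there is no force. The solenoidal field $\mathbf g$ has finite mean energy, with variance $\sigma^2(|\mathbf k|)$ for each wave vector and polarization. Then

$$b^2=\sum_{\mathbf k}|\hat U_{\mathbf k}|^2/\sigma^2(|\mathbf k|).$$

If $\sigma$ decays as a power, however steep, every smooth profile is admitted. This includes profiles equal to $Sx_2$ in any slab narrower than the box. The arrangement is the temporal analogue of a wind tunnel with a grid and a shear generator.

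**(b) Continuously driven shear turbulence.** For $0<t<T$ the force is $\mathbf g+f(x_2)\mathbf e_1$, with $\mathbf g$ white in time and of intensity $\sigma^2(|\mathbf k|)$. Then

$$b^2=T\sum_{\mathbf k}|\hat f_{\mathbf k}|^2/\sigma^2(|\mathbf k|).$$

The stirring need only act on the shells occupied by $f$. The initial state may be fully developed isotropic turbulence.

**(c) Homogeneous shear with a fluctuating gradient.** Here $\mathbf v=A(t)\mathbf x+\mathbf u$ for $0<t<T$, in a box which deforms with the imposed linear flow, and

$$A=S\,\mathbf e_1\otimes\mathbf e_2+\sigma B(t).$$

The components of $B$ in an orthonormal basis of traceless matrices are independent stationary Ornstein-Uhlenbeck processes, with unit variance and correlation time $t_c$. The amplitude $\sigma>0$ may be arbitrarily small. Adding $S/\sigma$ to such a process shifts its initial value by $S/\sigma$ and its unit white noise by $S/(\sigma\sqrt{2t_c})$. Therefore

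$$b^2=\frac{S^2}{\sigma^2}\Big(1+\frac{T}{2t_c}\Big). \tag{4.2}$$

In all three cases $b$ is independent of $\nu$. The reference flow is isotropic in the sense usual for simulations. A random rotation of the box makes it exactly so, without changing the moments in (1.1).

Uniqueness of solutions is not required. We only ask that one measurable rule assign a solution to each input in both ensembles. It may be the classical solution, a selection of Leray solutions, or a spectral approximation at any resolution.

Rotate the variables $\xi_j$ so that $h=bg_1$. The shear then replaces $\xi_1$ by $\xi_1+b$ and changes nothing else. For any functional $X\ge0$ of the flow,

$$\langle X\rangle_S=\langle X\,e^{b\xi_1-b^2/2}\rangle_0 . \tag{4.3}$$

The brackets may include any fixed average over positions, directions and times. For instance, the positions may be restricted to the slab of uniform shear.

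The $L^m$ norm of the weight in (4.3) is $e^{(m-1)b^2/2}$. Hölder's inequality with $m=1+1/s$ gives an upper bound on $\langle X\rangle_S$. Exchanging the ensembles and replacing $X$ by $X^{1/(1+s)}$ gives a lower bound. For every $s>0$,

$$e^{-(1+s)b^2/(2s)}\,\langle X^{1/(1+s)}\rangle_0^{1+s}\le\langle X\rangle_S\le e^{b^2/(2s)}\,\langle X^{1+s}\rangle_0^{1/(1+s)} . \tag{4.4}$$

Let $X$ be the indicator of an event. By (4.3) its two probabilities vanish together. Otherwise write them as $e^{-I_0}$ and $e^{-I_S}$, and put $\beta=b/\sqrt2$. Then (4.4) gives

$$I_S\ge \frac{I_0}{1+s}-\frac{\beta^2}{s}.$$

If $\sqrt{I_0}>\beta$, the choice $s=\beta/(\sqrt{I_0}-\beta)$ yields $\sqrt{I_S}\ge\sqrt{I_0}-\beta$. If not, the same inequality is trivial. By symmetry, *for every event*,

$$\big|\sqrt{I_S}-\sqrt{I_0}\big|\le b/\sqrt2 . \tag{4.5}$$

Two different realizations are never compared in this argument. Their chaotic separation, which becomes faster as $\nu\to0$, therefore plays no role.

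## 5. Similarity laws

From now on quantities are measured in fixed large scale units, so that $Re=1/\nu\ge1$. We put $N=\ln(L/r)$. The viscosity may depend on $r$ in any way, and $b$ is fixed unless stated otherwise.

The multifractal description of the dissipation is given by the codimensions

$$c(\alpha;r)=-N^{-1}\ln{\rm Prob}\{\epsilon_r\ge(r/L)^{\alpha-1}\}.$$

Equation (4.5) gives, with no further assumption,

$$\big|\sqrt{c_S(\alpha;r)}-\sqrt{c_0(\alpha;r)}\big|\le\frac{b}{\sqrt{2N}} . \tag{5.1}$$

The same holds for velocity increments, and for joint events of increments and dissipation. *If one ensemble has a limiting multifractal spectrum, the other has the same one.*

We turn to the moments. For any observable $X_r\ge0$, define the apparent exponent

$$\theta(q;r)=-N^{-1}\ln\langle X_r^q\rangle .$$

It is concave in $q$. Fix $q>0$ and suppose that, in the reference flow,

$$|\theta_0(q';r)|\le M\qquad\text{for }|q'-q|\le2a . \tag{5.2}$$

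This asks only that the moments lie between two powers of $r$. By concavity, $\theta_0$ has Lipschitz constant $2M/a$ on $|q'-q|\le a$.

Applying (4.4) to $X_r^q$ gives

$$\frac{\theta_0(q(1+s);r)}{1+s}-\frac{b^2}{2sN}\le\theta_S(q;r)\le(1+s)\,\theta_0\Big(\frac q{1+s};r\Big)+\frac{(1+s)b^2}{2sN}.$$

Choose $s=b/\sqrt N$ and suppose $s\le\min(1,a/q)$. On each side, the factor $1+s$ costs at most $sM$, the change of argument at most $2sMq/a$, and the last term at most $s$. We conclude that, *under (5.2) and for $b/\sqrt N\le\min(1,a/q)$*,

$$|\theta_S(q;r)-\theta_0(q;r)|\le\Big(1+M+\frac{2Mq}{a}\Big)\frac{b}{\sqrt N}. \tag{5.3}$$

This is (1.4).

Concave functions which converge to a finite limit on an open interval are eventually bounded on its compact subsets. Hence (5.2) is automatic when the exponents exist. The roles of the ensembles can also be exchanged. Taking $X_r=\epsilon_r$ and $X_r=|\delta v_\parallel|$, we find that *if the exponents exist and are finite on an open interval of positive orders in either ensemble, they exist there in the other, and*

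$$\tau_S(q)=\tau_0(q),\qquad\zeta_S(p)=\zeta_0(p). \tag{5.4}$$

For the flows of §4, this proves the universality conjectured by CGBP. It also shows that *the refined similarity relation (1.2) holds in the shear flow if and only if it holds in the isotropic one*. The same equivalence applies to the modulus of the fluctuating flux $[|\delta\mathbf v|^2\delta v_\parallel]$. In case (c) it applies to the modulus of the generalized increments of CGBP, formed with the instantaneous gradient $A(t)$.

These conclusions are not confined to ensemble moments. By (4.5), events whose probability tends to zero in one ensemble do so in the other. If Kolmogorov's variable $|\delta v_\parallel|/(r\epsilon_r)^{1/3}$ stays of order one in probability without shear, it does so with shear. If exponents computed by volume averaging in a single realization converge in probability to definite values without shear, they converge to the same values with shear.

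In case (a), condition (5.2) can be derived for Leray solutions when the dissipation is also averaged over a short time. Divide $(0,T)$ into at most $L/r$ equal windows, which allows windows much shorter than a turnover time at scale $r$. For $r\le L/2$, let $\epsilon_r$ be the mean over a ball and a window. Let the brackets include the average over centres and windows.

In each realization, this last average of $\epsilon_r$ is the space-time mean $\epsilon_*$, and $\epsilon_r\le(L/r)^4\epsilon_*$. Together with Jensen's inequality, this gives

$$(r/L)^{4|q-1|}\langle\epsilon_*^q\rangle_0\le\langle\epsilon_r^q\rangle_0\le(L/r)^{4|q-1|}\langle\epsilon_*^q\rangle_0 . \tag{5.5}$$

Let $E$ be the box mean of $|\mathbf v|^2$ at $t=0$. All its moments are finite, since the data are Gaussian. The energy inequality gives $\epsilon_*\le E/(2T)$, which bounds $\langle\epsilon_*^q\rangle_0$ from above.

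For a lower bound, choose $\mathbf k$ with $\sigma(|\mathbf k|)>0$. The momentum equation gives

$$|d\hat{\mathbf v}_{\mathbf k}/dt|\le|\mathbf k|E+\nu|\mathbf k|^2E^{1/2}.$$

For small $c_1>0$, the event $\{|\hat{\mathbf v}_{\mathbf k}(0)|\ge c_1,\ E\le1/c_1\}$ has a positive probability independent of $\nu$. On this event $|\hat{\mathbf v}_{\mathbf k}|\ge c_1/2$ for a time independent of $\nu$, so that $\epsilon_*\ge c_2\nu$.

If $Re\le(L/r)^\kappa$ for some fixed $\kappa$, it follows that

$$|\tau_0(q;r)|\le4|q-1|+\kappa q+O(1/N),$$

locally uniformly in $q>0$. *In this setting (1.4) holds at every order $q>0$ and for all small $r\le L\,Re^{-1/\kappa}$, with no hypothesis on the turbulence.*

The comparison can be sharpened from exponents to constant factors. Suppose that in case (a) the field $\mathbf g$ has a finite number $D$ of degrees of freedom. The ratio of the density of $g+h$ to that of $\mu g$ is

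$$\mu^D\exp\Big(-\tfrac12\sum_j(\xi_j-h_j)^2+\frac1{2\mu^2}\sum_j\xi_j^2\Big).$$

Its extremum over $\xi$ is

$$K(\mu)=\mu^D\exp\frac{b^2}{2(\mu^2-1)},$$

which is a maximum for $\mu>1$ and a minimum for $0<\mu<1$.

The solution with data $\mu\mathbf g$ and viscosity $\nu$ is $\mu\mathbf v(\mathbf x,\mu t)$, where $\mathbf v$ has data $\mathbf g$ and viscosity $\nu/\mu$. We require the solution rule to respect this similarity, as it must when solutions are unique. For the instantaneous $\epsilon_r$, with the value of $\mu$ on each side indicated,

$$\Big\{K(\mu)\mu^{3q}\langle\epsilon_r^q\rangle_0\big(\tfrac\nu\mu,\mu t\big)\Big\}_{\mu<1}\le\langle\epsilon_r^q\rangle_S(\nu,t)\le\Big\{K(\mu)\mu^{3q}\langle\epsilon_r^q\rangle_0\big(\tfrac\nu\mu,\mu t\big)\Big\}_{\mu>1}. \tag{5.6}$$

The same holds for $|\delta v_\parallel|^p$, with $\mu^p$ in place of $\mu^{3q}$. At every order and separation, the shear flow is enclosed between isotropic flows at neighbouring Reynolds numbers and times. Even logarithmic corrections to the isotropic laws are inherited.

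It remains to consider long runs. In case (b), $b^2$ is proportional to $T$, so (5.1) and (5.3) still give universality when $T=o(N)$. Suppose that both flows, started from a common ensemble, have reached their stationary apparent exponents to within $o(1)$ at a time $T(r)$, and that (5.2) holds at that time. Then (5.3) shows that *the stationary exponents coincide unless $T(r)$ grows at least in proportion to $\ln(L/r)$.* The usual cascade picture, in which the turnover times form a convergent series, suggests that $T(r)$ is bounded. We have not proved this.

The threshold $b^2=o(N)$ cannot be improved within the framework (4.1). Take $A={\rm diag}(\chi(t),-\gamma,\gamma-\chi(t))$ with $\gamma>0$. Let $\chi$ be an Ornstein-Uhlenbeck process with mean $\bar\chi$, variance $\sigma^2$ and correlation time $t_c$. With a uniformly distributed phase $\phi$, the wave

$$\mathbf u=w(t)\sin(k(t)x_2+\phi)\,\mathbf e_1,\qquad k=\frac{2\pi}{L}e^{\gamma t},\qquad \dot w=-(\chi+\nu k^2)w,\qquad w(0)=1,$$

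is an exact solution of the type studied by Craik & Criminale (1986).

Observe it at $T=N/\gamma$, when $kr=2\pi$, and take $\nu\le\gamma r^2$ so that viscous damping contributes a bounded factor. The integral $\int_0^T\chi\,dt$ is Gaussian, with mean $\bar\chi T$ and variance $2\sigma^2t_cT+O(1)$. The apparent exponent of $|\delta u_\parallel|^p$ therefore tends to

$$(p\bar\chi-p^2\sigma^2t_c)/\gamma .$$

Raising $\bar\chi$ by $\Delta$ changes this exponent by $p\Delta/\gamma$, while (4.2) gives $b/\sqrt N\to\Delta/(\sigma\sqrt{2\gamma t_c})$. The order of the bound (5.3) is thus attained.

## 6. Final remarks

Two results have been obtained. In the stationary homogeneous shear flow, transfer and production combine into the third moment of the total longitudinal increment. This moment obeys the four-fifths law at all separations large compared with the Taylor scale. In flows with a Gaussian large scale input and any fixed duration, a mean shear changes neither the multifractal spectra nor the scaling exponents. For these flows the small scale similarity law with shear is equivalent to the Kolmogorov-Obukhov law and needs no separate hypothesis.

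The second result is related to Landau's remark on large scale fluctuations (see Frisch *et al.* 2005). An isotropic Gaussian ensemble already contains sheared realizations, with a probability independent of the Reynolds number. Giving them more weight can alter prefactors but not exponents.

The limits of the argument should be stated. It does not prove (1.2) in either flow. It needs a random component in the input which carries the shear, so the shear-periodic box with a strictly constant gradient is covered by (2.6) but not by (5.4). Its extension to stationary states is conditional on the relaxation time. Finally, (5.4) concerns $r\to0$ at fixed shear. It neither proves nor contradicts the laws found above $L_s$ by Benzi *et al.* (1999) and Casciola *et al.* (2005).

Since $b$ may be large and the bound (5.3) decreases slowly, differences between exponents measured at laboratory Reynolds numbers are compatible with exact universality. Equation (2.6), by contrast, holds at any Reynolds number. It gives the dissipation of a homogeneous shear flow from longitudinal increments at any one separation well above $\lambda$, including separations resolved by a large eddy simulation.
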